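# The sharp superlinear rate of standard quasi-Newton methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Mokhtari proved that BFGS, DFP and the convex Broyden class with unit steps converge locally at the rate $k^{-k/2}$. Later explicit bounds for these methods are also of order $\exp(-\Theta(k\log k))$. We prove that, under the same hypotheses, the error in dimension $d$ is at most $k^{-k/2}e^{-ck^2/d}$. We also determine the worst-case exponent: for every $d\ge2$, the worst-case error is $2^{-(1+o(1))k^2/(2(d-1))}$. A non-asymptotic bound $e^{-ck^2/d}$ also holds for BFGS with a Wolfe line search from any starting point, after an initial phase.

## 1. Setting and previous results

Let $f$ be a function of $d$ variables with minimizer $x_*$ and $A=\nabla^2f(x_*)\succ0$. Write $\|v\|_A=\|A^{1/2}v\|$ and
$$\mathcal E_k=\|x_k-x_*\|_A/\|x_0-x_*\|_A .$$
The convex Broyden class starts from $x_0$ and $B_0\succ0$ and sets
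$$g_k=\nabla f(x_k),\quad p_k=-B_k^{-1}g_k,\quad s_k=\alpha_kp_k,\quad x_{k+1}=x_k+s_k,\quad y_k=g_{k+1}-g_k,$$
$$B_{k+1}=\phi_k\Big(I-\frac{y_ks_k^\top}{y_k^\top s_k}\Big)B_k\Big(I-\frac{s_ky_k^\top}{y_k^\top s_k}\Big)+(1-\phi_k)\Big(B_k-\frac{B_ks_ks_k^\top B_k}{s_k^\top B_ks_k}\Big)+\frac{y_ky_k^\top}{y_k^\top s_k}.$$
Here $\alpha_k>0$ and $\phi_k\in[0,1]$. BFGS is $\phi_k=0$ and DFP is $\phi_k=1$. A run stops if it reaches $x_*$, and all upper bounds are then trivial. We use two sets of hypotheses.

**(S)** $\mu I\preceq\nabla^2f(x)\preceq LI$ and $\|\nabla^2f(x)-A\|\le M\|x-x_*\|$ for all $x$, with $\mu,M>0$. Put $\kappa=L/\mu$, $M_*=M/\mu^{3/2}$ and $C_0=M_*\sqrt{2(f(x_0)-f(x_*))}$.

**(JM)** These are the hypotheses of the main theorem of Jin and Mokhtari [1, Theorem 4.5]. Condition (S) holds, $\alpha_k=1$, and
$$M_*\|x_0-x_*\|_A\le\epsilon,\qquad \|A^{-1/2}B_0A^{-1/2}-I\|_F\le\delta,$$
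where $\epsilon,\delta\in(0,\frac12)$ and $\rho\in(0,1)$ satisfy
$$\sup_k\Big[\phi_k\frac{4(1+2\delta)}{(1-\epsilon)^2}+\frac{3+\epsilon}{1-\epsilon}\Big]\frac{\epsilon}{1-\rho}\le\delta,\qquad \frac\epsilon2+2\delta\le(1-2\delta)\rho .$$
We also include in (JM) the variant [1, Theorem 5.4]. There, self-concordance with a positive definite Hessian replaces (S), the condition on $x_0$ is $\|x_0-x_*\|_A\le\epsilon/6$, and $\epsilon/3$ replaces $\epsilon/2$.

### Best previous bounds

- Hypothesis (JM) forces $\delta<1/4$ and $\epsilon/(1-\rho)\le\delta/3$. The bounds of [1] therefore give
$$\mathcal E_k\le(11\delta/\sqrt k)^k.\tag{1}$$
Their *standard parameters* are $\rho=\frac12$, $\delta=\frac17$, and $\epsilon=\frac1{50}$ for BFGS or $\epsilon=\frac1{120}$ for DFP. For these, their formula gives $\mathcal E_k\le(0.9/\sqrt k)^k$.
- Rodomanov and Nesterov treat $B_0=LI$. For BFGS they obtain local rates of the form $(Cd\kappa/k)^{k/2}$ in [2] and $(Cd\log\kappa/k)^{k/2}$, for $k\gtrsim d\log\kappa$, in [3].
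- For BFGS with a Wolfe line search, Jin, Jiang and Mokhtari [4] bound the relative function gap by $(Ck_0/k)^k$. Here $k_0=(d+C_0)\kappa$ if $B_0=LI$, and $k_0=(1+C_0)d\log\kappa+C_0\kappa$ if $B_0=\mu I$. See also [5].

All these bounds are $\exp(-\Theta(k\log k))$, and I know of no better order for these methods.

Exponents quadratic in $k$ were known for *greedy* and *randomized* updates, which query the Hessian. The rates are of the form $(1-\frac1{d\kappa})^{k^2/2}$ in [6] and $(1-\frac1d)^{k^2/2}$ in [7]. Exact line searches give a different method, which terminates on quadratics. For that method see [8] and the recent counterexamples [9, 10].

## 2. New results

**Theorem A (upper bound).** For each $\omega\in(0,1]$ there is a constant $C_\omega$, depending only on $\omega$, such that (JM) implies
$$\mathcal E_k\le\Big(\frac{C_\omega\,\delta}{\sqrt{\min\{k,d\}}}\Big)^k\;2^{-\frac{k^2}{2(d-1+\omega)}}\qquad\text{for all }k\ge1 .$$
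With the standard parameters, there is an absolute constant $c>0$ such that
$$\mathcal E_k\le k^{-k/2}\,e^{-ck^2/d}\qquad\text{for all }k\ge1 .$$

Thus accuracy $\varepsilon$ takes $O(\sqrt{d\log(1/\varepsilon)})$ iterations. The previous bounds give $O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$.

**Theorem B (lower bound).** Fix $d\ge2$, $\delta\in(0,\frac14)$, $K\ge1$ and any sequence $\phi_k\in[0,1]$. For $f(x)=\frac12\|x\|^2$ and unit steps, there are $x_0$ and $B_0$ with $\|B_0-I\|_F\le\delta$ such that
$$\mathcal E_K\ge\Big(\frac{\delta}{4\sqrt K}\Big)^K\ \text{ if }K<d,\qquad\quad \mathcal E_K\ge\Big(\frac{c\,\delta}{K^3}\Big)^{2dK}2^{-\frac{K^2}{2(d-1)}}\ \text{ if }K\ge d .$$
Here $c>0$ is an absolute constant.

Letting $k\to\infty$ and then $\omega\to0$ gives the exact exponent.

**Corollary.** Fix $d\ge2$ and admissible $\epsilon,\delta,\rho,(\phi_k)$. Let $\mathcal W_k$ be the supremum of $\mathcal E_k$ over all instances satisfying (JM). Then
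$$\lim_{k\to\infty}\frac{\log_2\mathcal W_k}{k^2}=-\frac1{2(d-1)} .$$

The asymptotic upper bound needs no assumption on the initialization.

**Theorem C (every superlinear run).** Let $d\ge2$, and let $f$ be $C^2$ near $x_*$ with $\|\nabla^2f(x)-A\|=O(\|x-x_*\|^\nu)$ for some $\nu>0$. Suppose a run of the convex Broyden class has $B_k\succ0$, eventually takes unit steps, and converges Q-superlinearly to $x_*$. Then
$$\limsup_{k\to\infty}k^{-2}\log_2\|x_k-x_*\|\le-\frac1{2(d-1)} .$$

The last theorem treats the settings of [2] and [4] non-asymptotically.

**Theorem D (BFGS with an inaccurate initial matrix).** Assume (S) and $\phi_k=0$.

(a) There are absolute constants $c,C>0$ with the following property. Suppose $\alpha_k=1$, $A\preceq B_0\preceq\kappa A$ (for example $B_0=LI$), and $M_*\|x_0-x_*\|_A\le c/\kappa$. Then
$$\mathcal E_k\le e^{-ck^2/d}\qquad\text{for }k\ge Cd\log(2\kappa).$$

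(b) Let $x_0$ be arbitrary and $\mu I\preceq B_0\preceq LI$. Suppose the steps satisfy the Wolfe conditions
$$f(x_{k+1})\le f(x_k)+\gamma_1g_k^\top s_k,\qquad g_{k+1}^\top s_k\ge\gamma_2\,g_k^\top s_k,$$
where $0<\gamma_1<\frac12$ and $\gamma_1<\gamma_2<1$, and that $\alpha_k=1$ is used whenever it satisfies them. Then, with $c,C>0$ depending only on $\gamma_1,\gamma_2$,
$$\frac{f(x_k)-f(x_*)}{f(x_0)-f(x_*)}\le e^{-ck^2/d}\qquad\text{for }k\ge C(d+\kappa)\log^2\!\big(2d\kappa(1+C_0)\big).$$

**Scope.** The constants $c,C,C_\omega$ are not optimized. For $k\ge d$, Theorems A and B match in the $k^2$ term of the exponent but not in lower-order terms. The instance in Theorem B depends on $K$.

**Method.** We use a potential that measures the eigenvalues of the Hessian error on a logarithmic scale, down to a level $\eta$. If a step contracts by a ratio much larger than $\eta$, then that update and the next together lower the potential by almost $\log4$. So only about $(d-1)\log_2(1/\eta)$ steps can be that slow. Integrating over all scales $\eta$ gives Theorem A.

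Several ingredients are classical. We compare each update with the update for a quadratic, as in bounded-deterioration arguments [11]. Fletcher [12] showed that the latter update moves eigenvalues monotonically. Other log-determinant potentials appear in [3, 13]. The lower bound chains together two-dimensional runs of the kind studied by Powell [14].

## 3. The counting inequality

The method is affinely invariant, so from now on **we use coordinates in which $x_*=0$ and $A=I$**. In these coordinates (S) gives
$$\kappa^{-1}I\preceq\nabla^2f(x)\preceq\kappa I,\qquad\|\nabla^2f(x)-I\|\le M_*\|x\|.$$
The constants $c$ and $C$ may change from line to line. In this section they are absolute. Define
$$E_k=B_k-I,\quad u_k=\frac{s_k}{\|s_k\|},\quad h_k=E_ku_k,\quad a_k=u_k^\top h_k,\quad q_k=\frac{\|p_{k+1}\|}{\|p_k\|},\quad\tau_k=\frac{\|y_k-s_k\|}{\|s_k\|}.$$
When discussing one step, we drop the index $k$ and use a prime for $k+1$. Put
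$$P=I-uu^\top,\qquad b=Ph=h-au,\qquad\theta=\frac{1-\phi}{1+a}.$$
Let $\bar B=I+\bar E$ be the update with $y$ replaced by $s$, and let $\Delta=B'-\bar B$. Substituting $Bu=(1+a)u+b$ into the update gives
$$\bar E=PEP-\theta bb^\top,\qquad\bar Eu=0.\tag{2}$$
If $\alpha=1$, the secant equation gives $B'p'=-g-y=Bs-B's$. Dividing by $\|s\|$,
$$qB'u'=h-\Delta u.\tag{3}$$

**Lemma 1.** The spectrum of $\bar B$ lies in $[\min\{1,\lambda_{\min}(B)\},\max\{1,\lambda_{\max}(B)\}]$. The matrix $\Delta$ has rank at most $3$. If $\tau\le\frac12$, then $\|\Delta\|\le C\tau(1+\phi\|h\|)$.

*Proof.* On $u^\perp$, the matrix $\bar B$ lies between the Schur complement $PBP-bb^\top/(1+a)$ and the compression $PBP$. Both have spectrum in $[\lambda_{\min}(B),\lambda_{\max}(B)]$ there. Also $\bar Bu=u$.

Rescale $(s,y)$ so that $s=u$, and put $\tilde y=y/(y^\top u)$. Expanding the update gives
$$\Delta=\tilde yy^\top-uu^\top+\phi\big[(1+a)(\tilde y\tilde y^\top-uu^\top)-(\tilde y-u)(Bu)^\top-Bu(\tilde y-u)^\top\big].$$
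Its range lies in $\operatorname{span}\{u,y,Bu\}$. The norm bound follows from $\|\tilde y-u\|\le C\tau$ and $0<1+a\le\|Bu\|\le1+\|h\|$. ∎

Below, $\top$ denotes transposition without complex conjugation.

**Lemma 2.** Let $z$ be nonzero and purely imaginary, or let $z=\frac12$. Put $R=(I+zE)^{-1}$, $\psi=Ru$, $m=u^\top\psi$ and
$$w=\phi\,u^\top Ru+(1-\phi)\frac{u^\top BRu}{u^\top Bu}=m+\theta\,b^\top\psi .\tag{4}$$
Then
$$\det(I+z\bar E)=w\det(I+zE),\qquad(I+z\bar E)P\psi=-zwb.\tag{5}$$

*Proof.* The two expressions in (4) agree because $Bu=(1+a)u+b$. The matrices $I+zE$ and $N=I+zPEP$ are invertible. Applying $P$ to $(I+zE)\psi=u$ gives $NP\psi=-zmb$. Since $I+z\bar E=N-z\theta bb^\top$, the second identity follows.

Cramer's rule, in an orthonormal basis starting with $u$, gives $\det N=m\det(I+zE)$. Hence
$$\det(I+z\bar E)=(1-z\theta\, b^\top N^{-1}b)\det N=(m+\theta b^\top\psi)\det(I+zE).\qquad∎$$

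For the rest of this section fix $\eta>0$ and $z=\mathrm i/\eta$. Our potential is
$$\Phi_\eta(B)=\log|\det(I+zE)|=\tfrac12\log\det(I+E^2/\eta^2)\ge0 .$$
Diagonalizing $E$ shows that
$$\|R\|\le1,\qquad\|RE\|\le\eta,\qquad\|\psi\|^2=\operatorname{Re}m.\tag{6}$$
The first two bounds also hold for $\bar R=(I+z\bar E)^{-1}$ and $\bar E$.

Since $B\succ0$ commutes with $R$, formula (4) expresses $w$ as a convex combination of eigenvalues of $R$. With (5), this gives $0<|w|\le1$.

Next, $I+zE'=(I+z\bar E)(I+z\bar R\Delta)$, and $z\bar R\Delta$ has rank at most $3$ and norm at most $\|\Delta\|/\eta$. Therefore
$$\Phi_\eta(B_{k+1})\le\Phi_\eta(B_k)+\log|w_k|+3\|\Delta_k\|/\eta.\tag{7}$$

A single factor $|w_k|$ can be close to $1$. The key lemma shows that two consecutive factors cannot both be, unless the step contracts to the level $\eta$ or an error term is large.

**Lemma 3 (two steps).** If $\alpha_k=1$, then $|w_kw_{k+1}|\le\frac14+C\varepsilon_k$, where
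$$\varepsilon_k=|a_k|+|a_{k+1}|+\eta+\eta/q_k+\|\Delta_k\|/\eta .$$

*Proof.* Since $|ww'|\le1$, we may assume $\varepsilon\le\frac1{10}$. Put $v=u'$ and $\chi=u^\top v$. By (3),
$$v+\bar Ev=h/q+\xi,\qquad\text{where }\ \|\xi\|\le\|\Delta\|(1+1/q)\le\varepsilon^2.\tag{8}$$
Multiplying by $u^\top$ gives $\chi=a/q+u^\top\xi$.

By (6), $|b^\top\psi|=|u^\top ERu-am|\le\eta+|a|$. So (4) gives $w=m+O(\varepsilon)$. In the same way $w'=v^\top R'v+O(\varepsilon)$. Since $R'-\bar R=-zR'\Delta\bar R$, it follows that $w'=v^\top\bar Rv+O(\varepsilon)$.

*Step 1: $|ww'|\le|m|\chi^2+O(\varepsilon)$.* By (5) and $\bar Ru=u$, we have $w\bar Rh=wau-P\psi/z$. Multiplying (8) by $wv^\top\bar R$ and using (6),
$$w\,v^\top\bar Rv=w\chi\,\frac aq-\frac{v^\top P\psi}{zq}+O(\varepsilon)=w\chi^2+O(\varepsilon).$$
This proves Step 1.

If $|\chi|\le\frac12$, the lemma follows. Otherwise $|a|/q\ge\frac12-\varepsilon^2$, so $q\le3|a|=O(\varepsilon)$. We assume this from now on.

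*Step 2: $|m|\le1-\chi^2+O(\varepsilon)$.* Multiplying (3) by $v^\top$ gives
$$v^\top h=q(1+a')+v^\top\Delta u=O(\varepsilon).$$
Hence $v^\top b=O(\varepsilon)$. By (2) and (5), $\bar E\psi=-wb-P\psi/z$, so $v^\top\bar E\psi=O(\varepsilon)$. Also $|\psi^\top h|/q\le\eta/q$ by (6). Multiplying (8) by $\psi^\top$ therefore gives $\psi^\top v=O(\varepsilon)$.

Now use $\|\psi\|^2\le|m|$ and $\|u-\chi v\|^2=1-\chi^2$:
$$|m|\le|\psi^\top(u-\chi v)|+O(\varepsilon)\le\sqrt{|m|(1-\chi^2)}+O(\varepsilon)\le\frac{|m|+1-\chi^2}2+O(\varepsilon).$$
This proves Step 2.

Together, the two steps give $|ww'|\le\chi^2(1-\chi^2)+O(\varepsilon)\le\frac14+O(\varepsilon)$. ∎

**Proposition 4 (counting inequality).** There is an absolute constant $C_1$ with the following property. Let $S\subseteq\{T,\dots,T'-1\}$ consist of indices with $\alpha_k=1$. Then, for every $\eta>0$,
$$|S|\log2\le\Phi_\eta(B_T)+\frac{C_1}\eta\sum_{k=T}^{T'}\|\Delta_k\|+C_1\sum_{k\in S}\Big(|a_k|+|a_{k+1}|+\eta+\frac\eta{q_k}\Big).$$

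*Proof.* Put $\ell_k=-\log|w_k|\ge0$. For $k\in S$, Lemma 3 gives $\ell_k+\ell_{k+1}\ge\log4-4C\varepsilon_k$. Sum this over $S$. Each $\ell_k$ occurs at most twice. By (7) and $\Phi_\eta\ge0$,
$$\sum_{k=T}^{T'}\ell_k\le\Phi_\eta(B_T)+\frac3\eta\sum_{k=T}^{T'}\|\Delta_k\|.\qquad∎$$

## 4. Proof of Theorem A

Constants in this section depend only on $\omega$. Besides (1), we use these consequences of (JM) from [1, Lemmas 3.6, 4.4 and 5.3, and Appendix H]:
$$\|E_k\|_F\le2\delta<\tfrac12,\qquad\tau_k\le\epsilon\,\mathcal E_k\le\epsilon,\qquad\|g_k-x_k\|\le\epsilon\|x_k\| .$$

**Preliminary bounds.** The facts above show that $\|p_k\|$ and $\|x_k\|$ agree up to absolute factors. Also (1) gives $\mathcal E_k\le Ce^{-2k/\omega}$. With Lemma 1 and $\epsilon\le\delta$, we obtain
$$\mathcal E_K\le C\prod_{k<K}q_k,\qquad\|\Delta_k\|\le C\delta e^{-2k/\omega}.\tag{9}$$

We have $\|E\|_F^2=a^2+2\|b\|^2+\|PEP\|_F^2\le\frac14$ and $\theta^2(\frac14-a^2)\le\frac13$. By (2),
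$$\|\bar E\|_F^2\le\|PEP\|_F^2+\Big(\frac2{\sqrt3}+\frac16\Big)\|b\|^2\le\|E\|_F^2-\tfrac12\|h\|^2 .$$
Moreover $\|E'\|_F^2\le\|\bar E\|_F^2+C\delta\|\Delta\|$. Telescoping gives $\sum_k\|h_k\|^2\le C\delta^2$. Since (3) gives $q_k\le2(\|h_k\|+\|\Delta_k\|)$,
$$\sum_ka_k^2+\sum_kq_k^2\le C\delta^2.\tag{10}$$

Put $D=d-1+\omega$, so that $d/D\le1/\omega$. For $K\le d$, the bound on $\mathcal E_K$ follows from (1), because $2^{K^2/(2D)}\le C^K$. So fix $K>d$.

**Counting at one scale.** Let $\eta_0=\delta/\sqrt d$. For $t\ge0$ put $\eta=\eta_0e^{-t}$ and
$$N(t)=\#\{k<K:q_k\ge\eta\},\qquad V(t)=\sum_{k<K,\ q_k\ge\eta}\frac\eta{q_k}.$$
We claim that
$$N(t)\log2\le Dt+Cd+CV(t).\tag{11}$$

Let $T=1+\lceil\omega t/2\rceil$. If $T\ge K$, then $N(t)\le T$ and (11) is immediate. Suppose $T<K$. By (9),
$$\sum_{k\ge T-1}\|\Delta_k\|\le C\delta e^{-t}=C\sqrt d\,\eta .$$
Since $E_Tu_{T-1}=\Delta_{T-1}u_{T-1}$, some eigenvalue of $E_T$ has modulus at most $C\sqrt d\,\eta$. It contributes at most $Cd$ to $\Phi_\eta(B_T)$. Each other eigenvalue $\lambda$ contributes at most $t+\lambda^2/(2\eta_0^2)$. Hence
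$$\Phi_\eta(B_T)\le(d-1)t+Cd .$$

Apply Proposition 4 to $S=\{T\le k<K:q_k\ge\eta\}$. By (10), $\eta\le C\eta/q_k$ and $\sum_{k\in S}(|a_k|+|a_{k+1}|)\le C\sqrt{N(t)}$. Since $N(t)\le|S|+T$,
$$N(t)\log2\le(D-\omega/2)\,t+Cd+C\sqrt{N(t)}+CV(t).$$
Now use $C\sqrt{N(t)}\le\frac\omega{2D}N(t)\log2+C'd$. Rearranging and dividing by $1-\frac\omega{2D}\ge\frac12$ proves (11).

**Integrating over scales.** For $\Lambda>0$ and each $k$,
$$\Lambda+\log\frac{q_k}{\eta_0}\le\int_0^\Lambda\mathbf 1[q_k\ge\eta_0e^{-t}]\,dt+\log_+\frac{q_k}{\eta_0}.$$
By (10), $\sum_k\log_+(q_k/\eta_0)\le\sum_kq_k^2/\eta_0^2\le Cd$. Each index $k$ contributes at most $1$ to $\int_0^\infty V(t)\,dt$. Summing over $k<K$ and using (11) gives
$$\sum_{k<K}\log\frac{q_k}{\eta_0}\le-K\Lambda+\frac{D\Lambda^2}{2\log2}+C(d\Lambda+K+d).$$
Take $\Lambda=K\log2/D$. The right side is then at most $-K^2\log2/(2D)+CK$. With (9), this proves the first bound.

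**Standard parameters.** Take $\omega=1$. For $k\ge d$ the first bound gives
$$\mathcal E_k\le k^{-k/2}\big(C\sqrt{k/d}\;2^{-k/(2d)}\big)^k .$$
This is at most $k^{-k/2}2^{-k^2/(4d)}$ once $k\ge C'd$. For $k\le C'd$, use $\mathcal E_k\le0.9^kk^{-k/2}$ and $0.9^k\le e^{-ck^2/d}$. ∎

## 5. Proof of Theorem B

Let $n=d-1$, and let $e_0,\dots,e_n$ be the standard basis. Here $g_k=x_k$, $y_k=s_k$ and $\Delta_k=0$. All constants are absolute.

### The case $K<d$

This is the standard Krylov argument. Let $J$ be the adjacency matrix of the path $e_0,\dots,e_K$. Take
$$x_0=e_0,\qquad B_0^{-1}=I+\gamma J,\qquad\gamma=\delta/(3\sqrt K).$$
Then $\|B_0\|\le\frac65$ and $\|B_0-I\|_F\le\delta$.

The range of $B_k-B_0$ lies in $\operatorname{span}\{g_0,\dots,g_k\}$, so $B_0s_k$ also lies in this span. By induction, the span is contained in $\operatorname{span}\{e_0,\dots,e_k\}$. Therefore
$$|e_K^\top B_0x_K|=|e_K^\top B_0e_0|=\gamma^K/\det(I+\gamma J)\ge\gamma^K,$$
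by Cramer's rule and Hadamard's inequality. So $\|x_K\|\ge\frac56\gamma^K\ge(\delta/(4\sqrt K))^K$.

### The case $K\ge d$

Put
$$m=\lceil K/n\rceil\ge2,\qquad\varepsilon=c\delta/K^3,\qquad\lambda_j=\varepsilon^{2(n+1-j)},\qquad t_j=(j-1)m\qquad(1\le j\le n),$$
where $c$ is small. Take $E_0=\operatorname{diag}(0,\lambda_1,\dots,\lambda_n)$, so that $\|E_0\|_F\le\delta$. We will choose $u_0$, and set $x_0=-B_0u_0$, so that the run has $n$ phases of $m$ steps. In phase $j$, the eigenvalue that starts at $\lambda_j$ is approximately halved at each step.

Write $r_k=\|h_k\|$ and $u_k^i=e_i^\top u_k$. Lemma 1 gives $0\preceq E_k\preceq\varepsilon^2I$. By (3),
$$h_k=q_kB_{k+1}u_{k+1},\qquad q_k=(1+O(\varepsilon^2))\,r_k,\qquad u_{k+1}=h_k/r_k+O(\varepsilon^2).\tag{12}$$
By (2), $E_{k+1}=E_k-U(h_k)$, where, with $u=u_k$,
$$U(h)=\big[uh^\top+hu^\top-(u^\top h)uu^\top\big]+\frac{1-\phi_k}{1+u^\top h}Phh^\top P.\tag{13}$$

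**Choice of $u_0$.** For $\xi=(\xi_2,\dots,\xi_n)\in[0,\varepsilon]^{n-1}$, let
$$u_0=\xi_0e_0+e_1/\sqrt2+\sum_{j\ge2}\xi_je_j,$$
where $\xi_0>0$ normalizes $u_0$. If $\xi_j=0$, then $e_j$ remains an eigenvector of $E_k$ and $u_k^j=0$ for all $k$.

We first check that the run never terminates. Delete the coordinates with $\xi_j=0$; at least two coordinates remain. Initially no eigenvector of $E$ is orthogonal to $u$. This property implies $h\ne0$, hence $a>0$ and $x'\neq0$.

To see that the property persists, let $v$ be an eigenvector of $E'=\bar E$ orthogonal to $u'$. By (12), $v\perp h$.

- If its eigenvalue is nonzero, then $v\perp u$, and hence $v\perp b$.
- If its eigenvalue is zero, Cauchy–Schwarz for $E\succeq0$ gives $0=v^\top\bar Ev\ge(1/a-\theta)(b^\top v)^2$. Since $\theta<1/a$, we get $v\perp b$, and hence $v\perp u$.

In both cases $Ev=\bar Ev$. So $v$ is an eigenvector of $E$ orthogonal to $u$, a contradiction.

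Consequently each $u_k$ depends continuously on $\xi$. For $j\ge2$, consider the continuous function $\max_{0\le k\le t_j}\varepsilon^{k-t_j}|u_k^j|$. It equals $0$ on the face $\xi_j=0$ and is at least $1$ on the face $\xi_j=\varepsilon$. The Poincaré–Miranda theorem (the intermediate value theorem on a box) gives $\xi$ such that
$$\max_{0\le k\le t_j}\varepsilon^{k-t_j}|u_k^j|=1/\sqrt2\qquad(1\le j\le n).\tag{14}$$
The case $j=1$ holds by construction. Fix this $\xi$.

**Invariants.** Put $\Lambda_j=\sum_{i>j}\lambda_ie_ie_i^\top$ and $\beta_j=2^{-m}\lambda_j$. We prove the following by induction on $k=t_j+l$, where $0\le l<m$.

**(I)** For $i>j$, the vector $\zeta_k^i=E_ke_i-\lambda_ie_i$ satisfies $\|\zeta^i_k\|\le\varepsilon\lambda_i|u_k^i|$.

**(II)** There is a decomposition $E_k=\nu vv^\top+\Lambda_j+W$ with $\|v\|=1$ such that, writing $\pi=(v^\top u_k)^2$,
$$\tfrac12\le2^l\nu/\lambda_j\le2,\qquad|\pi-\tfrac12|\le\tfrac1{10},\qquad\|W\|\le\beta_j/10 .$$
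When $l=0$, we have more precisely $\nu=\lambda_j$, $\pi=\frac12$ and $\|W\|\le\varepsilon\beta_j$.

Both statements hold at $k=0$, with $v=e_1$ and $W=0$. Assume they hold up to time $k$. Note that $\nu\ge\beta_j$.

*Coordinates $i>j$.* If $j<n$, then (II), (14) and $m\ge2$ give
$$r_k\le3\lambda_j+\sum_{i>j}\lambda_i\varepsilon^{t_i-k}\le3\lambda_j+n\varepsilon\lambda_{j+1}\le\lambda_{j+1}.$$
By (I), $e_i^\top h_k=(1+O(\varepsilon))\lambda_iu_k^i$. Hence (13) gives $\|\zeta_{k+1}^i\|\le C\lambda_i|u_k^i|$. By (12),
$$e_i^\top h_k=q_k\big((1+\lambda_i)u_{k+1}^i+u_{k+1}^\top\zeta_{k+1}^i\big).$$
Since $q_k=O(\varepsilon^2)$, it follows that
$$r_ku_{k+1}^i=(1+O(\varepsilon))\lambda_iu_k^i\qquad(i>j).\tag{15}$$
Combining this with (14) at time $k+1$ gives
$$\|\Lambda_ju_k\|\le\tfrac34\,\varepsilon^{m-l-1}r_k.\tag{16}$$
This also holds for $j=n$, since $\Lambda_n=0$.

Now $h_k=\nu(v^\top u_k)v+Wu_k+\Lambda_ju_k$. So (II) and (16) yield
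$$\nu/4\le r_k\le5\nu.\tag{17}$$
In particular $r_k\le10\varepsilon^2\lambda_i$ for $i>j$, and (15) gives
$$|u_k^i|\le C\varepsilon^2|u_{k+1}^i|\qquad(i>j).\tag{18}$$
Thus $\|\zeta_{k+1}^i\|\le C\varepsilon^2\lambda_i|u_{k+1}^i|$, which proves (I) at time $k+1$.

*Inside a phase: $l\le m-2$.* By (16) and (17), $\|\Lambda_ju_k\|\le C(2\varepsilon)^{m-l-1}\beta_j\le C\varepsilon\beta_j$. Put $h^0=\nu(v^\top u_k)v$. Applying (2) to the matrix $\nu vv^\top$ gives
$$\nu vv^\top-U(h^0)=\nu'v'v'^\top,\qquad v'=\frac{Pv}{\|Pv\|},\qquad\nu'=\nu(1-\pi)(1+O(\varepsilon^2)).$$
Thus $E_{k+1}=\nu'v'v'^\top+\Lambda_j+W'$, where $W'=W-U(h_k)+U(h^0)$.

The bracket in (13) is linear in $h$ and sends $Wu_k$ to $W-PWP$. The other term is $O(\varepsilon^2)$-Lipschitz on $\|h\|\le2\varepsilon^2$. Hence $W'=PWP+O(\varepsilon\beta_j)$.

By (12), $u_{k+1}=\pm v+O(\varepsilon+\|W\|/\beta_j)$. Since $(v'^\top v)^2=1-\pi$, we conclude that
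$$\|W'\|\le\|W\|+C\varepsilon\beta_j,\qquad\pi'=1-\pi+O(\varepsilon+\|W\|/\beta_j).$$
Summing these errors from the start of the phase gives
$$\|W'\|\le Cm\varepsilon\beta_j,\qquad|\pi'-\tfrac12|\le Cm^2\varepsilon,\qquad|\log(2^{l+1}\nu'/\lambda_j)|\le Cm^3\varepsilon .$$
Since $m^3\varepsilon\le c$, this proves (II) at time $k+1$.

*Change of phase: $l=m-1$ and $j<n$.* By (II), (13) and (17),
$$\|E_{k+1}-\Lambda_j\|\le C\beta_j=C\varepsilon^2\beta_{j+1}\le\varepsilon\beta_{j+1}.$$
Inequality (18) has held for $i=j+1$ at every step so far. So the maximum in (14) for the index $j+1$ is attained at time $t_{j+1}=k+1$, and $|u_{k+1}^{j+1}|=1/\sqrt2$. Thus (II) holds with $v=e_{j+1}$, $\nu=\lambda_{j+1}$ and $W=E_{k+1}-\Lambda_j$. The induction is complete.

**Conclusion.** We have $x_k=-B_ks_k$ and $x_{k+1}=-E_ks_k$. By (17) and (II),
$$\|x_{k+1}\|/\|x_k\|\ge r_k/2\ge\lambda_12^{-l}/16\ge\varepsilon^{2d}\,2^{-l}.$$
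The sum of $l$ over the first $K$ steps is at most $K(m-1)/2\le K^2/(2n)$. Multiplying these inequalities proves the theorem. ∎

## 6. Proof of Theorem C

Discard finitely many steps, so that all steps are unit steps near $x_*$. Superlinear convergence gives
$$\|s_k\|/\|x_k\|\to1,\qquad q_k\to0,\qquad\|g_{k+1}\|/\|s_k\|\to0.$$
Also $\tau_k=O(\|x_k\|^\nu)$ decays faster than every geometric sequence.

Since $\|s_k\|h_k=y_k-s_k-g_{k+1}$, we have $h_k\to0$ and $a_k\to0$. Lemma 1 gives $\|\Delta_k\|=O(\tau_k)$. Then (7) with $\eta=1$ shows that the matrices $E_k$ are bounded.

Let $N(t)=\#\{k:q_k\ge e^{-t}\}$, which is finite. Fix a small $\gamma>0$, and put $\eta=\gamma e^{-t}$ and $T=\lceil\gamma t\rceil$. For large $t$, we have $\sum_{k\ge T-1}\|\Delta_k\|\le\eta$, and $|a_k|\le\gamma$ for all $k\ge T$.

As in Section 4, $E_T$ has an eigenvalue of modulus at most $\eta$. So $\Phi_\eta(B_T)\le(d-1)t+O(1)$, where $O(1)$ is independent of $t$. Proposition 4, applied to $S=\{k\ge T:q_k\ge e^{-t}\}$, gives
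$$(N(t)-T)(\log2-4C_1\gamma)\le(d-1)t+O(1).$$
Letting $t\to\infty$ and then $\gamma\to0$, we get $\limsup N(t)/t\le(d-1)/\log2$.

So the $j$-th largest of the $q_k$ is at most $2^{-(1-o(1))j/(d-1)}$. The ratio $\|s_K\|/\|s_0\|=\prod_{k<K}q_k$ is at most the product of the $K$ largest $q_k$. It is therefore at most $2^{-(1-o(1))K^2/(2(d-1))}$. ∎

## 7. Proof of Theorem D

We first bound the number of BFGS steps at which $|a_k|$ is not small. Let
$$\Xi(B)=2\log\det\frac{I+B}2-\log\det B\ge0.$$
This is twice the S-divergence [15] between $B$ and $I$.

Apply Lemma 2 with $z=\frac12$ and $\phi=0$. Concavity of $\lambda\mapsto2\lambda/(1+\lambda)$ gives $0<w\le2/(2+a)$. By Lemma 1, replacing $\bar B$ by $B'$ raises $\log\det(I+\bar B)$ by at most $3\|\Delta\|$. The BFGS update also satisfies the standard identity
$$\det B'=\det B\cdot\frac{s^\top y}{s^\top Bs},\tag{19}$$
and the last factor is at least $(1-\tau)/(1+a)$. For $\tau\le\frac12$, these facts give
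$$\Xi(B')\le\Xi(B)+\log\frac{4(1+a)}{(2+a)^2}+C\tau\le\Xi(B)-\tfrac19\min\{a^2,1\}+C\tau.\tag{20}$$

**Proposition 5.** For each $a_*\in(0,\frac12]$ there are $c,C>0$ with the following property. Suppose that a BFGS run, a number $\Gamma\ge2$ and a positive nonincreasing sequence $\sigma_k$ satisfy, for all $k$:

1. $\|B_k\|\le\Gamma$, $\ \tau_k\le\sigma_k\le c/\Gamma$, and $\sum_j\tau_j\le1$;
2. $\sigma_{k+1}/\sigma_k\le4\|g_{k+1}\|/\|g_k\|$;
3. $\alpha_k=1$ whenever $|a_k|\le a_*$.

Then $\sigma_K\le e^{-cK^2/d}\sigma_0$ for all $K\ge C(d\log\Gamma+\Xi(B_0))$.

*Proof.* We first show that there are $c_2,C_2>0$ such that, for every $T$ and every $\zeta\in(0,\frac12]$,
$$\sigma_T\le c_2\zeta/\Gamma\ \text{ and }\ m\ge C_2\big(d\log(\Gamma/\zeta)+\Xi(B_0)\big)\quad\Longrightarrow\quad\sigma_{T+m}\le\zeta^{m/2}\sigma_T.\tag{21}$$

Let $\gamma=\min\{a_*,1/(20C_1)\}$. Call $k$ *regular* if $|a_k|,|a_{k+1}|\le\gamma$. Regular indices have unit steps. By (20), at most $C(1+\Xi(B_0))$ indices are not regular.

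Let $S$ be the set of regular $k\in[T,T+m)$ with $q_k\ge\zeta/(8\Gamma)$. Apply Proposition 4 with $\eta=\gamma\zeta/(8\Gamma)$:
$$|S|(\log2-4C_1\gamma)\le d\log(1+\Gamma/\eta)+C(m+1)\sigma_T/\eta .$$
If $c_2$ is small, this gives $|S|\le Cd\log(\Gamma/\zeta)+m/4$. If $C_2$ is large, at least $m/2$ indices in $[T,T+m)$ are therefore regular and satisfy $q_k<\zeta/(8\Gamma)$.

At each such index, $\|g_k\|\ge(1+a_k)\|p_k\|\ge\|p_k\|/2$. Hence
$$\|g_{k+1}\|\le\Gamma q_k\|p_k\|\le\zeta\|g_k\|/4,$$
and so $\sigma_{k+1}\le\zeta\sigma_k$. Since $\sigma_k$ is nonincreasing, (21) follows.

Now take $m=\lfloor K/2\rfloor$. Apply (21) first with $T=0$ and $\zeta=\frac12$ to get $\sigma_m\le2^{-m/2}\sigma_0$. Apply it again with $T=m$ and $\zeta=2^{-c_3m/d}$, where $c_3=\min\{\frac12,\frac1{2C_2}\}$. Its hypotheses hold both times if $c\le c_2/2$ and $C$ is large. We obtain $\sigma_K\le2^{-c_3m^2/(2d)}\sigma_0$. ∎

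**Proof of (a).** We show by induction that $\sum_{j<k}\|\Delta_j\|\le\frac14$. While this holds, Lemma 1 gives $\frac34I\preceq B_k\preceq2\kappa I$. Since $x_{k+1}=(I-B_k^{-1})x_k-B_k^{-1}(g_k-x_k)$,
$$\|x_{k+1}\|\le\Big(1-\frac1{2\kappa}+\frac43M_*\|x_k\|\Big)\|x_k\|\le\Big(1-\frac1{4\kappa}\Big)\|x_k\| .$$
Thus $\tau_k\le M_*\|x_k\|$ and $\sum_{j\le k}\tau_j\le4c$. For small $c$, Lemma 1 closes the induction.

Apply Proposition 5 with $\sigma_k=M_*\|x_k\|$, $\Gamma=2\kappa$ and $a_*=\frac12$. Condition 2 holds because $\frac34\le\|g_k\|/\|x_k\|\le\frac54$. Finally, $\Xi(B_0)\le d\log\kappa$. ∎

**Proof of (b).** Put $F_k=f(x_k)-f(x_*)$. We use [4, Theorem 4.1], which states that BFGS with Wolfe steps satisfies
$$F_k\le\big(1-2\gamma_1(1-\gamma_2)e^{-\Psi/k}/\kappa\big)^kF_0\qquad(k\ge1).$$
Here $\Psi=\operatorname{tr}(B_0/L)-d-\log\det(B_0/L)$, computed in the original coordinates. In our case $\Psi\le d\log\kappa$.

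Let $\sigma_k=2M_*\sqrt{F_k}$, which is nonincreasing. Since $\|x_k\|^2\le2\kappa F_k$,
$$\max\{\sigma_k,M_*\|x_k\|\}\le2C_0\sqrt\kappa\,e^{-c'k/\kappa}\qquad(k\ge d\log\kappa).\tag{22}$$
Put
$$\ell=\log(2d\kappa(1+C_0)),\qquad k_1=\lceil C_3(d+\kappa)\ell\rceil,\qquad\Gamma=(k_1+2)\kappa .$$
Given any constant $c>0$, a large $C_3$ makes the sum of the right side of (22) over $k\ge k_1$ at most $c/\Gamma$. We verify the conditions of Proposition 5 for the run starting at $k_1$.

*Conditions 1 and 2.* For $k\ge k_1$ we have $M_*\|x_k\|\le\frac14$. Hence
$$\tfrac38\le F_k/\|x_k\|^2\le\tfrac58,\qquad\tfrac34\le\|g_k\|/\|x_k\|\le\tfrac54.$$
These give condition 2. They also give $\tau_k\le M_*\max\{\|x_k\|,\|x_{k+1}\|\}\le\sigma_k$, so $\sum_{k\ge k_1}\tau_k\le c/\Gamma$.

Every BFGS update raises $\|B_k\|$ by at most $\|y_k\|^2/(y_k^\top s_k)\le\kappa$. So $\|B_k\|\le(k_1+1)\kappa$ for $k\le k_1$. Afterwards, Lemma 1 gives $\|B_{k+1}\|\le\max\{1,\|B_k\|\}+C\tau_k$. Thus $\|B_k\|\le\Gamma$ for all $k$.

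*Condition 3.* We have $-g_k^\top p_k=(1+a_k)\|p_k\|^2$. If $|a_k|\le\frac12$, then $\|p_k\|\le2\|g_k\|\le3\|x_k\|$. So $\|\nabla^2f-I\|\le4\sigma_k$ on the segment from $x_k$ to $x_k+p_k$. Taylor's theorem gives
$$\frac{f(x_k+p_k)-f(x_k)}{g_k^\top p_k}=\tfrac12+O(|a_k|+\sigma_k),\qquad\frac{\nabla f(x_k+p_k)^\top p_k}{g_k^\top p_k}=O(|a_k|+\sigma_k).$$
So the unit step satisfies the Wolfe conditions whenever $|a_k|\le a_*$, provided $a_*$ and $c$ are small in terms of $\gamma_1,\gamma_2$.

*Initial potential.* By (19), each update multiplies $\det B_k$ by at least $1/(\kappa\Gamma)$. Hence
$$\Xi(B_{k_1})\le2d\log\Gamma+d\log\kappa+k_1\log(\kappa\Gamma)\le C(d+\kappa)\ell^2 .$$

Proposition 5 now gives $F_K\le e^{-2c(K-k_1)^2/d}F_{k_1}$ for $K\ge C(d+\kappa)\ell^2$. Enlarging $C$, we may assume $K\ge2k_1$. Since $F_{k_1}\le F_0$, the claim follows. ∎
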